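\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp posterior contraction for sparse PCA of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principal subspace of a spiked covariance matrix whose $r$ loading vectors each have at most $s$ nonzero entries among $p$. Gao and Zhou (2015) obtained posterior contraction at the squared rate $rs\log p/n$ when $r\lesssim s\wedge\log p$, the sample size $n$ is polynomial in $p$ and the spikes are of constant order. We construct one prior whose posterior contracts at the rate $\lambda^{-2}(1+\lambda)\,rs\log(ep/s)/n$, where $\lambda$ is the smallest spike. There is no condition on the rank or the sparsity. The bound holds for all $n$ if the spikes are bounded, and for arbitrary spikes if $rs\log(ep/s)$ is at most a small multiple of $n$. For general loadings we prove that this rate is minimax for all $s\ge2$ and $r\le p/2$. For orthogonal loadings it is minimax if $r\le p^{1-c}$, $r\le s$ or $rs\le p$, but not in general. When $r=\lfloor p/2\rfloor$ and $2\le s\le\sqrt{\log p}$, the factor $ps\log p$ must be replaced by $p\log p\log s$, and the same posterior attains this faster rate.
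\end{abstract}

\section{Introduction}

Sample eigenvectors are unreliable when the dimension $p$ is comparable to or larger than the sample size $n$ [Johnstone and Lu (2009)], and sparsity is the usual remedy. A subspace of dimension $r$ can be sparse in two ways. Under row sparsity, all its vectors live on a common set of $s$ coordinates, and sharp minimax rates are known for growing rank [Cai, Ma and Wu (2013)]. Under column sparsity, each basis vector has its own $s$ coordinates. Here the upper bound $rs(r+\log p)/n$ of Vu and Lei (2013) matches their lower bound only for $r=O(\log p)$. Gao and Zhou (2015) showed that a posterior distribution attains the rate $rs\log p/n$ in that regime, under the further conditions that $r=O(s)$, that $n$ is polynomial in $p$ and that the spikes lie between two known constants.

We ask whether a single prior attains the minimax rate for every rank, sparsity and signal strength, and what that rate is. If $\lambda$ denotes the smallest spike, the natural guess for the squared Frobenius loss is
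\begin{equation}\label{eq:guess}
 r\wedge\frac{1+\lambda}{\lambda^2}\,\frac{rs\log(ep/s)}{n}.
\end{equation}

We give a prior that achieves (\ref{eq:guess}) for all $(p,s,r)$. The result covers every $n$ when the spikes are bounded, and arbitrary spikes when $rs\log(ep/s)$ is at most a small multiple of $n$. If the loading vectors are not required to be orthogonal, we prove a matching lower bound for all $s\ge2$ and $r\le p/2$. If they are orthogonal, as in Gao and Zhou (2015), the guess is correct for $r\le p^{1-c}$ and in two further regimes, but it is false in general. At large rank, orthogonality lowers the order of the minimax risk. We find the new rate when $rs^2\le p\log p$, and our posterior adapts to it. A region with $r=p^{1-o(1)}$ remains in which our bounds for orthogonal loadings may differ by a logarithmic factor; see Section~\ref{sec:open}.

The results at large rank rest on two ideas. The first is that sparse orthogonal vectors can be cut into pieces that are still orthogonal. There can be at most $p$ pieces, and this limits the number of possible supports. The second is a pair of constructions of large, well separated families of sparse orthonormal frames. One corrects arbitrary sparse perturbations inside small blocks. The other inserts permutations into the butterfly network of the Walsh--Hadamard transform.

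The Bayesian part of the argument uses known tools. Priors on nets appear in Ghosal, Ghosh and van der Vaart (2000) and Birg\'e (2015), and summing square roots of prior weights goes back to Barron and Cover (1991). We bound the local size of the nets by combining the theorem of Warren (1968) with random hyperplanes, in the manner of Dudley (1978). Zheng (2026, Lemma A.1) gives this argument for normalized polynomial images; see also Zhang and Kileel (2023). It is invariant under linear maps, so our bounds do not involve the largest spike.

Besides Gao and Zhou (2015), the closest work is Han (2021). Improving on Pati et al.\ (2014), it obtains the rate $rs\log p/n$ for the covariance matrix in the column-sparse factor model of growing rank, with a bounded spectrum and with $p$ large relative to $n$. Removing the rank restriction from the upper bound should therefore be credited to that paper. What we add is the sharp logarithm, the sharp dependence on $\lambda$, unbounded spikes, unrestricted $n$, lower bounds at large rank and the faster rate under orthogonality. Cai, Li and Ma (2021) determine the column-sparse minimax rate for $r=O(1)$. The posterior rates of Xie et al.\ (2018) and Ohn, Lin and Kim (2023) concern row sparsity.

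Section~\ref{sec:model} defines the parameter spaces, and Section~\ref{sec:main} gives the prior and the main results. Section~\ref{sec:disc} treats a simpler prior and describes what remains open. Section~\ref{sec:proofs} contains the proofs.

\section{The sparse PCA model}\label{sec:model}

We observe $X^n=(X_1,\dots,X_n)$, drawn independently from $P_\Sigma=N(0,\Sigma)$. For $1\le s,r\le p$, define
\begin{align*}
\cF(p,s,r)&=\{I+AA^T: A\in\R^{p\times r}\text{ has rank $r$ and $s$-sparse columns}\},\\
\cG(p,s,r)&=\{I+AA^T: A\in\R^{p\times r}\text{ has nonzero, orthogonal, $s$-sparse columns}\}.
\end{align*}
Here $s$-sparse means having at most $s$ nonzero entries. The first class is the sparse factor model. The second, in which the eigenvectors themselves are sparse, is contained in the first. The \emph{spikes} of $I+AA^T$ are the nonzero eigenvalues of $AA^T$. If $\cC$ is one of these classes, $\cC[\lambda,K]$ is the subclass with all spikes in $[\lambda,K]$. The parameter space of Gao and Zhou (2015) is contained in $\cG(p,s,r)[K^{-1},K]$.

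The target is the orthogonal projection $Q=Q(\Sigma)$ onto the range of $\Sigma-I$. The minimax risk over a set $\Theta$ is
\[
\mathcal R_n(\Theta)=\inf_{\hat Q}\sup_{\Sigma\in\Theta}P_\Sigma^n\|\hat Q-Q\|_F^2 .
\]
The \emph{pattern} of a matrix is the set of positions of its nonzero entries. Let $M(\cC)$ be the number of patterns of the matrices $A$ allowed in the definition of $\cC$, and put
\[
D(\cC)=rs+\log M(\cC).
\]
This quantity serves as the dimension of the class. Each column has at most $(ep/s)^s$ possible supports, so for both classes
\begin{equation}\label{eq:trivial}
D(\cC)\le 2rs\log(ep/s).
\end{equation}

\subsection{Notation}

The symbol $P_\Sigma^n$ denotes both probability and expectation. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We write $\nu(\lambda)=(1+\lambda)/\lambda^2$. The projection onto the $r$ leading eigenvectors of $\Gamma$ is $Q_r(\Gamma)$, with ties broken by a fixed measurable rule. If $e^{x_1},\dots,e^{x_p}$ are the eigenvalues of $\Sigma^{-1}\Gamma$, we set
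\[
\rho(\Gamma,\Sigma)=\Big(\sum_i x_i^2\Big)^{1/2},\qquad
\omega(\Gamma,\Sigma)=\max_i|x_i|,\qquad
B(\Gamma,\Sigma)=\frac12\sum_i\log\cosh\frac{x_i}2 .
\]
These are symmetric in their arguments, which we omit when $\Sigma$ is the true covariance. The likelihood ratio is $R(\Gamma)=dP_\Gamma^n/dP_\Sigma^n$. Constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ are absolute unless stated otherwise.

\section{The prior and the main results}\label{sec:main}

Fix $0\le\tau<K\le\infty$. These are optional bounds on the spikes, and the choice $\tau=0$, $K=\infty$ is allowed. Put $\kappa=\log(1+K)$ and $c_0=10^{-4}$, and let $L$ be a sufficiently large absolute constant. The prior is built as follows, with $\cC$ ranging over all the classes $\cF(p,s,r)$ and $\cG(p,s,r)$, $1\le s,r\le p$.
\begin{enumerate}
\item[(1)] Let $\cN_\cC$ be a maximal subset of $\cC[\tau,K]$ whose distinct points satisfy $\rho\ge\varepsilon_\cC$, where $\varepsilon_\cC^2=D(\cC)/n$.
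\item[(2)] Let $w_\cC=\exp\{-L\beta_\cC D(\cC)\}$, where $\beta_\cC=1$ if $D(\cC)\le c_0n$ and $\beta_\cC=1+\kappa$ otherwise.
\item[(3)] Set $\Pi=\sum_\cC w_\cC\sum_{\Gamma\in\cN_\cC}\delta_\Gamma$.
\end{enumerate}
The posterior is $\Pi(d\Gamma\mid X^n)\propto R(\Gamma)\,\Pi(d\Gamma)$.

\begin{remark}
For $K<\infty$ the nets are finite and $\Pi$ can be normalized. For $K=\infty$ the classes with $D(\cC)>c_0n$ have weight zero. The prior is then improper in general, but the proof shows that the posterior is almost surely proper. The prior depends only on $(n,p,\tau,K)$.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\cC$ be $\cF(p,s,r)$ or $\cG(p,s,r)$, let $D=D(\cC)$, and let $\Sigma\in\cC[\lambda,K]$ with $\lambda>0$ and $\lambda\ge\tau$. Assume one of the following:
\begin{enumerate}
\item[(A)] $D\le c_0n$ and $D\le u\le n$;
\item[(B)] $K<\infty$ and $u\ge D$.
\end{enumerate}
Let $\mathcal E_u$ be the set of $\Gamma$ such that
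\begin{equation}\label{eq:losses}
\rho^2(\Gamma,\Sigma)\le\frac{Cu}n,\qquad
\|Q_r(\Gamma)-Q\|_F^2\le\frac{C\nu(\lambda)u}{n},\qquad
\|Q(\Gamma)-Q\|_F^2\le\frac{C\nu(\tau)u}{n},
\end{equation}
where the last inequality is omitted if $\tau=0$. Then
\[
P_\Sigma^n\,\Pi(\mathcal E_u^c\mid X^n)\le e^{-u}.
\]
The constant $C$ is absolute under (A) and depends only on $K$ under (B). Moreover, the posterior expectation of each loss in (\ref{eq:losses}) has $P_\Sigma^n$-mean at most the corresponding bound with $u=D$.
\end{theorem}

The third loss is at least the difference between the numbers of spikes of $\Gamma$ and $\Sigma$. So the posterior also recovers the rank when $C\nu(\tau)u/n<1$. Taking $\tau=K^{-1}$ and $u\asymp rs\log p$ in case (B) gives the conclusion of Theorem 3.1 of Gao and Zhou (2015) for our prior, with none of their conditions on $(n,p,s,r)$. Taking $u=D$ gives a smaller radius, by (\ref{eq:trivial}) and the next result.

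\begin{theorem}\label{thm:count}
For all $1\le s,r\le p$,
\[
D(\cG(p,s,r))\le 4rs^2+4p\log\Big(1+\frac{rs}p\Big)\log p .
\]
\end{theorem}

The lower bound for orthogonal loadings involves the quantity
\begin{equation}\label{eq:H}
H(p,s,r)=rs\log\frac{ep}{r\vee s}+p\log\Big(1+\frac{rs}p\Big)\log r .
\end{equation}

\begin{theorem}\label{thm:lower}
For all $n\ge1$, $\lambda>0$, $2\le s\le p$ and $1\le r\le p/2$,
\begin{align*}
\mathcal R_n\big(\cF(p,s,r)[\lambda,2\lambda]\big)&\gtrsim r\wedge\frac{\nu(\lambda)\,rs\log(ep/s)}n,\\
\mathcal R_n\big(\cG(p,s,r)[\lambda,\lambda]\big)&\gtrsim r\wedge\frac{\nu(\lambda)\,H(p,s,r)}n .
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:minimax}
Let $2\le s\le p$, $1\le r\le p/2$, $\lambda>0$ and $\tau\le\lambda\le K/2$. Assume that $D(\cC)\le c_0n$, or else that $K<\infty$, in which case constants may depend on $K$. In each case below, the minimax risk over $\cC[\lambda,K]$ and the maximal risk of the posterior mean of $Q_r(\Gamma)$ are both of the stated order.
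\begin{enumerate}
\item[(i)] For $\cC=\cF(p,s,r)$, the order is (\ref{eq:guess}).
\item[(ii)] For $\cC=\cG(p,s,r)$, the order is (\ref{eq:guess}) if $r\le s$, if $rs\le p$, or if $r\le p^{1-c}$ for a fixed $c\in(0,1)$. In the last case the constants depend on $c$.
\item[(iii)] For $\cC=\cG(p,s,r)$, the order is $r\wedge\nu(\lambda)H(p,s,r)/n$ if $rs^2\le p\log p$.
\end{enumerate}
\end{corollary}

Part (iii) covers every rank $r\le p/2$ when $2\le s\le\sqrt{\log p}$. At $r=\lfloor p/2\rfloor$, for spikes of constant order and $n\ge s\log p$, it gives
\[
\mathcal R_n(\cG[\lambda,K])\asymp\frac{p\log p\,\log s}{n},
\qquad\text{whereas}\qquad
\mathcal R_n(\cF[\lambda,K])\asymp\frac{ps\log p}{n}.
\]
Thus (\ref{eq:guess}) is not the minimax rate over $\cG$ in general. By Theorem~\ref{thm:count}, it fails at this rank whenever $s\to\infty$ and $s=o(\log p)$.

\section{Discussion}\label{sec:disc}

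\subsection{A simpler prior}

The nets are what remove the factor $\log n$ and exploit orthogonality. If these refinements are not needed, an entrywise spike-and-slab prior suffices. Let $p\ge2$ and $K\ge1$. Let the entries of a $p\times p$ matrix $A$ be independent, each drawn from $N(0,1)$ with probability $\alpha=1/(np^6)$ and zero otherwise. Let $\Pi'$ be the law of $I+AA^T$ restricted to the event that all spikes are at least $\tau$, where $0\le\tau\le1/(2K)$.

\begin{theorem}\label{thm:slab}
If $\Sigma\in\cF(p,s,r)[K^{-1},K]$ and $rs\log(np)\le u\le n$, then $P_\Sigma^n\Pi'(\mathcal E_u^c\mid X^n)\le e^{-u}$. Here $\mathcal E_u$ is defined with $\lambda=K^{-1}$ and with $C$ depending only on $K$.
\end{theorem}

When $n$ is polynomial in $p$, this is the rate $rs\log p/n$ with no upper bound on the rank other than $rs\log(np)\le n$. Section 4.3 of Gao and Zhou (2015) asks whether a prior without orthogonality can achieve this rate when the rank is unknown. The answer is yes, provided one restricts the prior to have an eigengap or reports the leading eigenvectors of $\Gamma$.

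\subsection{What remains open}\label{sec:open}

For orthogonal loadings, Corollary~\ref{cor:minimax} leaves the region where
\[
r=p^{1-o(1)},\qquad s<r,\qquad rs>p,\qquad rs^2>p\log p .
\]
There our upper and lower bounds differ by a factor of at most $C\log(ep/s)$. We conjecture that $D(\cG(p,s,r))\lesssim H(p,s,r)$ always holds, but we have not proved it. By Theorems~\ref{thm:main} and~\ref{thm:lower}, this purely combinatorial statement would make the same posterior minimax in the remaining region.

Our bounds are also not sharp in $\lambda$ when both $\lambda$ and $D/n$ are large. Recovering the rank uses a positive floor $\tau$, although estimating a prescribed number of components does not. Finally, the noise level is taken as known, and we make no claim that either posterior can be computed efficiently.

\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:main} is proved in three steps. We show that the prior has little mass in every neighborhood of the truth, deduce contraction in $B$, and pass from $B$ to the subspace losses. We first state the lemmas for these steps.

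\begin{lemma}\label{lem:gauss}
We have $P_\Sigma^nR(\Gamma)^{1/2}=e^{-nB}$ and $B\ge\rho^2/(16+8\omega)$. If $0<a\le e^{-\omega}/2$, then $P_\Sigma^nR(\Gamma)^{-a}\le e^{n\rho^2/4}$.
\end{lemma}

\begin{lemma}\label{lem:sum}
If $I\preceq\Sigma\preceq(1+K)I$, then
\[
\sum_\cC\sum_{\Gamma\in\cN_\cC}w_\cC^{1/2}e^{-nB(\Gamma,\Sigma)/2}\le2 .
\]
\end{lemma}

\begin{lemma}\label{lem:contract}
Suppose that a prior $\Pi$, a matrix $\Gamma_*$ with $n\rho^2(\Gamma_*,\Sigma)\le D_1$, and all $t\ge0$ satisfy
\[
P_\Sigma^n\Big(\int_{B\ge t}R\,d\Pi\Big)^{1/2}\le e^{D_1-nt/2},
\qquad \int R\,d\Pi\ge e^{-D_1}R(\Gamma_*).
\]
Then the posterior is almost surely proper, and with $a=e^{-\omega(\Gamma_*,\Sigma)}/2$,
\begin{equation}\label{eq:tail}
P_\Sigma^n\Pi(B\ge t\mid X^n)\le2\exp(2D_1-ant/2).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:subspace}
Let $\Sigma,\Gamma\succeq I$, where $\Sigma$ has $r$ spikes, all at least $\lambda$. Then
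\[
\|Q_r(\Gamma)-Q\|_F^2\le8e^{2\omega}\nu(\lambda)\rho^2 .
\]
If all spikes of both matrices are at least $\tau>0$, then $\|Q(\Gamma)-Q\|_F^2\le e^{\omega}\nu(\tau)\rho^2$.
\end{lemma}

Section~\ref{sec:pmain} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:minimax}. The lemmas are proved in Sections~\ref{sec:pgauss} and~\ref{sec:pnet}. Sections~\ref{sec:pcount}, \ref{sec:plower} and~\ref{sec:pslab} prove Theorems~\ref{thm:count}, \ref{thm:lower} and~\ref{thm:slab}, respectively.

\subsection{Proofs of the main results}\label{sec:pmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By maximality of the net, some $\Gamma_*\in\cN_\cC$ has $n\rho^2(\Gamma_*,\Sigma)<D$, and $\int R\,d\Pi\ge w_\cC R(\Gamma_*)$. The square root is subadditive, so Lemmas~\ref{lem:gauss} and~\ref{lem:sum} give
\[
P_\Sigma^n\Big(\int_{B\ge t}R\,d\Pi\Big)^{1/2}
\le\sum_{\cC'}\ \sum_{\Gamma\in\cN_{\cC'}:\,B\ge t}w_{\cC'}^{1/2}e^{-nB}\le2e^{-nt/2}.
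\]
Thus (\ref{eq:tail}) holds with $D_1=L\beta_\cC D$. Under (A) we have $\beta_\cC=1$ and $\omega(\Gamma_*,\Sigma)\le\varepsilon_\cC\le1/100$, so $a\ge0.49$. Under (B) we have $\beta_\cC\le1+\kappa$ and $a\ge e^{-\kappa}/2$. In both cases (\ref{eq:tail}) is at most $e^{-u}$ for $t=C_2u/n$, where $C_2$ is absolute under (A) and depends only on $K$ under (B).

Suppose now that $B<t$. Under (B), $\omega\le\kappa$. Under (A) we use $\omega\le\rho$ and $\rho^2\le(16+8\rho)B$, which imply
\begin{equation}\label{eq:rhoB}
\omega\le\rho\le8B+4\sqrt B\le10B+2 .
\end{equation}
Since $t\le C_2$ in that case, $\omega$ is again bounded. Lemma~\ref{lem:gauss} then gives $\rho^2\le Ct$, and Lemma~\ref{lem:subspace} gives the other two bounds in (\ref{eq:losses}).

For the expectations, it suffices by Lemma~\ref{lem:subspace} to bound the mean of $e^{2\omega}\rho^2$ by $CD/n$. Under (B) this variable is at most $CB$, and we integrate (\ref{eq:tail}). Under (A) it is at most $CBe^{30B}$ by (\ref{eq:rhoB}). Since $n\ge10^4D\ge10^4$, integration of (\ref{eq:tail}) gives
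\[
\int_0^\infty(1+30t)e^{30t}\min\{1,2e^{2LD-0.24nt}\}\,dt\le CD/n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
By Jensen's inequality and Theorem~\ref{thm:main}, the risk of the posterior mean is at most $2r\wedge C\nu(\lambda)D(\cC)/n$. Part (i) follows from (\ref{eq:trivial}) and Theorem~\ref{thm:lower}.

For (ii) we check that $H\gtrsim rs\log(ep/s)$. This is immediate if $r\le s$. If $s<r\le p^{1-c}$, then $\log(ep/r)\ge c\log(ep)$. If $rs\le p$, then $p\log(1+rs/p)\ge rs\log2$ and $\log\{ep/(r\vee s)\}+\log r\ge\log(ep/s)$.

For (iii) we need $D(\cC)\lesssim H$. By the cases just treated, we may assume $r>\sqrt p$ and $rs>p$. Then
\[
H\ge\tfrac12p\log(1+rs/p)\log p\gtrsim p\log p\ge rs^2,
\]
and Theorem~\ref{thm:count} applies.
\end{proof}

\subsection{Likelihood ratios and subspaces}\label{sec:pgauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
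Diagonalize $\Sigma$ and $\Gamma$ simultaneously. It is then enough to treat one observation with $\Sigma=1$ and $\Gamma=e^x$. A Gaussian integral gives $P_\Sigma R^{1/2}=\cosh(x/2)^{-1/2}$. For $y\ge0$ we have $\tanh y\ge y/(1+y)$, and hence $\log\cosh y\ge y^2/(2+2y)$. This gives the bound on $B$.

Next, $P_\Sigma R^{-a}=e^{ax/2}(1-v)^{-1/2}$ with $v=a(e^{-x}-1)$. The condition on $a$ gives $|v|\le(1\wedge|x|)/2$ and $ax+v\le x^2/4$. Therefore $\log P_\Sigma R^{-a}\le(ax+v+v^2)/2\le x^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Taking $t=0$ shows that $\int R\,d\Pi$ is almost surely finite. By Markov's inequality and Lemma~\ref{lem:gauss}, the event $R(\Gamma_*)<e^{-nt/2}$ has probability at most $e^{D_1/4-ant/2}$. Outside this event,
\[
\Pi(B\ge t\mid X^n)\le\Pi(B\ge t\mid X^n)^{1/2}\le e^{D_1/2+nt/4}\Big(\int_{B\ge t}R\,d\Pi\Big)^{1/2}.
\]
The right side has mean at most $e^{3D_1/2-nt/4}$. Since $a\le1/2$, the claim follows.
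\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Let $(\sigma_i,v_i)$ and $(\gamma_j,z_j)$ be the eigenpairs of $\Sigma$ and $\Gamma$ in decreasing order. Put $m_{ij}=\langle v_i,z_j\rangle^2$ and $h(a,b)=(a-b)^2/(ab)$. Then
\begin{equation}\label{eq:jeff}
\sum_{i,j}h(\sigma_i,\gamma_j)m_{ij}=\tr(\Sigma^{-1}\Gamma)+\tr(\Gamma^{-1}\Sigma)-2p
=\sum_i(2\cosh x_i-2)\le e^\omega\rho^2 .
\end{equation}
Also,
\[
\|Q_r(\Gamma)-Q\|_F^2=2\sum_{j\le r<i}m_{ij}=2\sum_{i\le r<j}m_{ij}.
\]
If $\gamma_r\ge1+\lambda/2$, then $h(\sigma_i,\gamma_j)\ge h(1,1+\lambda/2)\ge1/(4\nu(\lambda))$ for $j\le r<i$. Otherwise, consider $i\le r<j$. We have $\gamma_j<1+\lambda/2$, and $\Gamma\preceq e^\omega\Sigma$ gives $\gamma_j\le e^\omega$. Hence
\[
h(\sigma_i,\gamma_j)\ge e^{-\omega}\frac{(\sigma_i-1-\lambda/2)^2}{\sigma_i}\ge\frac{e^{-\omega}}{4\nu(\lambda)} .
\]
In either case (\ref{eq:jeff}) gives the first claim.

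For the second claim, $\|Q(\Gamma)-Q\|_F^2$ is the sum of $m_{ij}$ over the pairs for which exactly one of $\sigma_i,\gamma_j$ equals $1$. For these pairs $h(\sigma_i,\gamma_j)\ge1/\nu(\tau)$.
\end{proof}

\subsection{The local size of the prior}\label{sec:pnet}

We use the following theorem of Warren (1968): $J\ge d$ real polynomials of degree at most two in $d$ variables take at most $(8eJ/d)^d$ sign sequences in $\{-1,1\}^J$. The next lemma is a variant of Lemma A.1 of Zheng (2026).

\begin{lemma}\label{lem:poly}
Let $f$ be a polynomial map of degree at most two from $\R^d$ to a Euclidean space. If $N$ points in its image have norms at most $t>0$ and pairwise distances at least $\delta$, then $N\le\{300(1+t/\delta)\}^{2d}$.
\end{lemma}

\begin{proof}
For two of the points $z,z'$ and any $b\in\R$,
\[
\delta\le\|z-bz'\|+|1-b|t\le\sqrt2\,\|(z,t)-b(z',t)\| .
\]
Since $\|(z,t)\|\le\sqrt2\,t$, the angle between $(z,t)$ and $(z',t)$ has sine at least $\delta/(2t)$. A uniformly random hyperplane through the origin therefore separates them with probability at least $\delta/(2\pi t)$.

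Take $J=d+\lceil4\pi(t/\delta)\log N\rceil$ independent hyperplanes. The expected number of unseparated pairs is less than one. So for some choice, the $N$ points give distinct strict sign sequences of $J$ polynomials of degree at most two. With $y=N^{1/d}$, Warren's theorem gives $y\le8e\{2+4\pi(t/\delta)\log y\}$. Since $\log y\le\sqrt y$, we obtain $\sqrt y\le300(1+t/\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Fix a class $\cC$ of positive weight, with parameters $(s,r)$. Write $D=D(\cC)$ and $\varepsilon=\varepsilon_\cC$, and for $j\ge1$ put $\omega_j=j\varepsilon\wedge\kappa$.

Consider the points $\Gamma\in\cN_\cC$ with $\rho(\Gamma,\Sigma)<j\varepsilon$, and let $G=\Sigma^{-1/2}\Gamma\Sigma^{-1/2}$. The eigenvalues of $G$ lie in $[e^{-\omega_j},e^{\omega_j}]$, so $\|G-I\|_F\le e^{\omega_j}j\varepsilon$. For two such points, the eigenvalues of $G^{-1}G'$ are at least $e^{-2\omega_j}$, and hence
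\[
\varepsilon\le\rho(G,G')\le e^{2\omega_j}\|G^{-1/2}(G'-G)G^{-1/2}\|_F\le e^{3\omega_j}\|G'-G\|_F .
\]
For a fixed pattern of $A$, the matrix $G-I$ is a quadratic function of at most $rs$ variables. By Lemma~\ref{lem:poly}, the number of points under consideration is at most
\[
M(\cC)\{300(1+je^{4\omega_j})\}^{2rs}\le\exp\{D(12+8\omega_j+2j)\}.
\]
Splitting $\cN_\cC$ into the shells $(j-1)\varepsilon\le\rho<j\varepsilon$ and using Lemma~\ref{lem:gauss}, we get
\[
\sum_{\Gamma\in\cN_\cC}e^{-nB/2}\le\sum_{j\ge1}e^{Dg_j},\qquad
g_j=12+8\omega_j+2j-\frac{(j-1)^2}{32+16\omega_j}.
\]
If $D\le c_0n$, then $\omega_j\le j/100$, so
\[
g_j+j\le12+3.08j-\frac{(j-1)^2}{32+0.16j},
\]
which is bounded above by an absolute constant. Otherwise we use $\omega_j\le\kappa$ and maximize a quadratic in $j$ to get $g_j+j\le87+44\kappa$. In both cases $g_j\le C_1\beta_\cC-j$ with $C_1$ absolute, and so $\sum_je^{Dg_j}\le e^{C_1\beta_\cC D}$.

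If $L\ge2C_1+2$, the class $\cC$ contributes at most $e^{-D}\le e^{-rs}$ to the sum in the lemma. There are two classes for each $(s,r)$, and $\sum_{r,s\ge1}e^{-rs}<1$.
\end{proof}

\subsection{Counting the patterns of orthogonal loadings}\label{sec:pcount}

Let $v_1,\dots,v_r\in\R^p$ be nonzero, orthogonal and $s$-sparse, with supports $S_1,\dots,S_r$. For $J\subset\{1,\dots,r\}$ and any $l$, form a graph on $S_l$ by joining two coordinates when both belong to $S_j$ for some $j\in J\setminus\{l\}$. Let $m_l(J)$ be its number of connected components.

\begin{lemma}\label{lem:pieces}
For every $J$, we have $\sum_{l\in J}m_l(J)\le p$.
\end{lemma}

\begin{proof}
For $l\in J$, call the restrictions of $v_l$ to these components its pieces. They are nonzero and have disjoint supports. For distinct $l,j\in J$, the set $S_l\cap S_j$ lies in a single component of $S_l$ and in a single component of $S_j$. So at most one piece of $v_l$ overlaps a piece of $v_j$, and the inner product of these two pieces is $\langle v_l,v_j\rangle=0$. All the pieces are therefore orthogonal, and there are at most $p$ of them.
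\end{proof}

The next lemma uses the subcube argument of Katona and Szemer\'edi (1967).

\begin{lemma}\label{lem:degree}
Each coordinate belongs to at most $2^s$ of the supports.
\end{lemma}

\begin{proof}
Change signs so that the vectors using coordinate $i$ are all positive there. By orthogonality, any two of them have opposite signs at some other coordinate. Hence the subcubes
\[
\{z\in\{-1,1\}^p:z_j=\operatorname{sign}v_l(j)\text{ for all }j\in S_l\}
\]
attached to these vectors are disjoint. Each has uniform measure at least $2^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We reveal the supports in a random order, a device familiar from Radhakrishnan (1997). Let $U_1,\dots,U_r$ be independent and uniform on $[0,1]$, and let $J_t=\{j:U_j\le t\}$. Since $m_l(J_t)$ is independent of $U_l$, Lemma~\ref{lem:pieces} gives
\[
t\sum_{l=1}^r\E\,m_l(J_t)=\E\sum_{l\in J_t}m_l(J_t)\le p .
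\]
Also $m_l\le s$. Therefore
\[
\E\sum_{l=1}^rm_l(J_{U_l})\le\int_0^1\Big(rs\wedge\frac pt\Big)dt\le2p\log\Big(1+\frac{rs}p\Big)=:q .
\]
So the columns can be ordered in such a way that, when each support is split into components using only the earlier supports, there are at most $q$ components in total. In particular, $r\le q$.

We now encode the pattern. Record this order, and then describe the supports one after another, using $s$ slots for each. In every component choose a root, and list the other coordinates so that each is adjacent to one listed before it. A slot is of one of three kinds:
\begin{itemize}
\item It is blank.
\item It names a root, in one of $p$ ways.
\item It points to an earlier slot of the same column and names a neighbor of that coordinate in the graph formed by the earlier supports.
\end{itemize}
The graph in the last case is already known to the decoder, and by Lemma~\ref{lem:degree} its degrees are at most $s2^s$. So a slot of the last kind has at most $s^22^s$ values. The code determines the pattern, and hence
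\[
M(\cG(p,s,r))\le r!\,(2+s^22^s)^{rs}p^{q}\le e^{3rs^2}p^{2q}.
\]
Taking logarithms and adding $rs$ finishes the proof.
\end{proof}

\subsection{Lower bounds}\label{sec:plower}

Call a family $\cW$ of at least two $(p-r)\times r$ matrices \emph{separated} if $\|W\|\le10$ and $\|W-W'\|_F^2\ge r/8$ for all distinct $W,W'\in\cW$. We place such a family near a coordinate subspace, adapting the local packing method of Vu and Lei (2013). For $0<\theta\le10^{-3}$, let
\[
U_W=\begin{pmatrix}(I-\theta^2W^TW)^{1/2}\\ \theta W\end{pmatrix},\qquad
A_W=\begin{pmatrix}I\\ \theta W\end{pmatrix}.
\]
The columns of $U_W$ are orthonormal, and the spikes of $I+\lambda A_WA_W^T$ lie in $[\lambda,2\lambda]$.

\begin{lemma}\label{lem:fano}
Let $\cW$ be separated. For a suitable $\theta$, the minimax risks over $\{I+\lambda U_WU_W^T\}_{W\in\cW}$ and over $\{I+\lambda A_WA_W^T\}_{W\in\cW}$ are both at least $c\{r\wedge\nu(\lambda)\log|\cW|/n\}$.
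\end{lemma}

\begin{proof}
The lower left blocks of the two projections are $\theta W(I-\theta^2W^TW)^{1/2}$ and $\theta W(I+\theta^2W^TW)^{-1}$. Each is within $\theta^3\|W\|^2\|W\|_F\le10^{-3}\theta\sqrt r$ of $\theta W$ in Frobenius norm. So, in either family, distinct projections are at distance at least $\theta\sqrt r/3$.

Let $\Sigma_0$ be the covariance for $W=0$, and let $y_i\le1$ be the eigenvalues of $\theta^2W^TW$. The Kullback--Leibler divergences of one observation from $P_{\Sigma_0}$ in the two families are
\[
\frac1{2\nu(\lambda)}\sum_iy_i
\qquad\text{and}\qquad
\frac12\sum_i\Big\{\lambda y_i-\log\Big(1+\frac{\lambda y_i}{1+\lambda}\Big)\Big\}.
\]
Since $\log(1+z)\ge z-z^2/2$ for $z\ge0$, both are at most $\sum_iy_i/\nu(\lambda)\le100r\theta^2/\nu(\lambda)$. Choose $\theta^2=10^{-6}\{1\wedge\nu(\lambda)\log|\cW|/(nr)\}$. The divergences for $n$ observations are then at most $10^{-4}\log|\cW|$. Fano's inequality, or Pinsker's if $|\cW|=2$, shows that every test of $W$ errs with probability at least $c$ for some $W$. This proves the lemma.
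\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct three separated families. The first two give the two terms of $H$, and the third gives the bound for $\cF$. Put $s'=\lfloor s/2\rfloor\ge s/3$, and note that $r\vee s'\le p-r$. Unused rows and columns of $W$ are set to zero.

\medskip\noindent\emph{Step 1: Blocks.}
Let $b=r\wedge s'$, $N=\lfloor r/b\rfloor$ and $g=\lfloor(p-r)/(Ns')\rfloor$. Then $Nb\ge r/2$ and $Ns'\le r\vee s'$. Consequently $g\ge1$ and $\log(2g)\gtrsim\log\{ep/(r\vee s)\}$.

Let $W$ be block diagonal with $N$ blocks. Each block has $b$ columns and $s'$ groups of $g$ rows. Within its block, each column has exactly one nonzero entry in each group, equal to $\pm1/\sqrt{s'}$. Such matrices correspond to words of length $T=Nbs'\ge rs/6$ over an alphabet of size $2g$. Since $W^TW$ is block diagonal with blocks of size at most $b$, the columns of $U_W$ have at most $b+s'\le s$ nonzero entries.

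To control the norm, fix the positions of the entries and choose the signs at random. For a block $W_1$ and a unit vector $x\in\R^b$, we have $s'\|W_1x\|^2=\sum_i\zeta_i^2$. The $\zeta_i$ are independent Rademacher sums with variances $v_i\le1$, and $\sum_iv_i=s'$. Since
\[
\E e^{\zeta_i^2/4}\le(1-v_i/2)^{-1/2}\le e^{v_i/2},
\]
we get $\mathbb P(\|W_1x\|>5)\le e^{-23s'/4}$. The unit sphere of $\R^b$ has a $1/2$-net of size at most $5^b\le5^{s'}$, so $\mathbb P(\|W_1\|>10)\le e^{-4}$. The blocks are independent, and hence at least $e^{-0.02T}(2g)^T$ words satisfy $\|W\|\le10$.

A Hamming ball of radius $T/8$ contains at most $e^{0.38T}(2g)^{T/8}$ words. Greedy selection thus gives a family with pairwise Hamming distances above $T/8$ and
\[
\log|\cW|\ge\tfrac14T\log(2g)\gtrsim rs\log\frac{ep}{r\vee s}.
\]
Each differing letter adds at least $2/s'$ to $\|W-W'\|_F^2$, which is therefore at least $Nb/4\ge r/8$.

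\medskip\noindent\emph{Step 2: Butterflies.}
We may assume that $r$ exceeds a large absolute constant, since otherwise the first term of $H$ dominates the second. Let $k=rs/p\le r$ and $b=(s-1)\wedge(\lfloor p/r\rfloor-1)\ge1$. Let $\ell\ge0$ be the largest integer with
\[
2^\ell\le\frac{s-1}b\wedge\sqrt r .
\]
Put $g=\lfloor r/2^\ell\rfloor\ge\lfloor\sqrt r\rfloor$ and $m=2^\ell g\in[r/2,r]$.

Index a basis of $\R^m$ by $(x,a)\in\{0,1\}^\ell\times\{1,\dots,g\}$. Choose permutations of $\{1,\dots,g\}$, denoted $\pi_{j,z}$ for $1\le j\le\ell$, $z\in\{0,1\}^{\ell-1}$, and $\pi_{\ell+1,y}$ for $y\in\{0,1\}^\ell$. For $j=1,\dots,\ell$ in turn, apply the following two orthogonal maps.
\begin{itemize}
\item If $x_j=1$, replace $a$ by $\pi_{j,z}(a)$, where $z$ is the list of the other $\ell-1$ current bits.
\item Apply the normalized $2\times2$ Hadamard matrix to the $j$th bit.
\end{itemize}
Finally, replace $(y,a)$ by $(y,\pi_{\ell+1,y}(a))$. The product is the orthogonal matrix
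\[
e_{(x,a)}\mapsto2^{-\ell/2}\sum_y(-1)^{x\cdot y}e_{(y,F_{x,y}(a))},
\]
where
\[
F_{x,y}=\pi_{\ell+1,y}\circ f_\ell\circ\dots\circ f_1,\qquad f_j=(\pi_{j,(y_{<j},x_{>j})})^{x_j}.
\]

Let $W$ be a vertical stack of $b$ such matrices, each with its own permutations, divided by $\sqrt b$. It fits because $bm\le p-r$. We have $\|W\|=1$ and $W^TW$ is diagonal, so the columns of $U_W$ have at most $1+b2^\ell\le s$ nonzero entries. The permutations have $T=bm(\ell/2+1)$ values in all, and there are $(g!)^{T/g}\ge(g/e)^T$ ways to choose them.

For two choices, let $\Delta$ be the sum of the Hamming distances between $F_{x,y}$ and $F'_{x,y}$, over all $x,y$ and all $b$ copies. Then $\|W-W'\|_F^2=2\Delta/(b2^\ell)$. We claim that, for a fixed $W'$, at most $4^\ell2^Tg^{T/2}$ choices satisfy $\Delta\le b4^\ell g/4$.

To prove the claim, fix $\bar x,\bar y\in\{0,1\}^\ell$. For $j\le\ell$ and $z=(z_<,z_>)$, with $z_<$ of length $j-1$, put
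\[
x^0=(\bar x_{<j},0,z_>),\qquad x^1=(\bar x_{<j},1,z_>),\qquad y=(z_<,\bar y_{\ge j}).
\]
The factors of index above $j$ in $F_{x^0,y}$ and $F_{x^1,y}$ coincide. Hence
\[
\pi_{j,z}=E_0F_{x^0,y}^{-1}F_{x^1,y}E_1^{-1},
\]
where $E_i$ is the product of the factors of index below $j$ in $F_{x^i,y}$. Similarly, $\pi_{\ell+1,y}=F_{\bar x,y}E^{-1}$, where $E$ involves only indices up to $\ell$.

Replacing $F$ by $F'$ in these formulas gives a prediction of each permutation from $W'$ and the permutations of smaller index. Hamming distance is invariant under inversion and under composition on either side. So the number of wrongly predicted values is at most the sum of the distances between $F$ and $F'$ at the pairs $(x,y)$ used.

If $(\bar x,\bar y)$ is uniformly random, then for each $j\le\ell+1$ a given pair $(x,y)$ is used with probability $2^{-\ell}$. So for some $(\bar x,\bar y)$ the total number of errors is at most $(\ell+1)2^{-\ell}\Delta\le T/2$. All the permutations can be reconstructed, in increasing order of $j$, from $(\bar x,\bar y)$, the positions of the errors and the correct values there. This proves the claim.

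Since $4^\ell\le r\le2T\le2^T$, greedy selection gives a family with $\|W-W'\|_F^2>m/2\ge r/4$ and
\[
\log|\cW|\ge T\big(\tfrac12\log g-3\big)\gtrsim T\log r .
\]
It remains to check that $T\gtrsim p\log(1+k)$. If $b=s-1$, then $T\ge rs/4\ge p\log(1+k)/4$. Otherwise $p/(3r)\le b\le p/r$. Then $bm\ge p/6$ and $2^{\ell+1}>(k/2)\wedge\sqrt k$, so $\ell+1\gtrsim\log(1+k)$. Lemma~\ref{lem:fano}, applied with $U_W$ to the families of Steps 1 and 2, proves the bound for $\cG$.

\medskip\noindent\emph{Step 3: General loadings.}
If $p/s$ is bounded by an absolute constant, Step 1 suffices, since $\cG\subset\cF$. Otherwise take $s'$ groups of $g=\lfloor(p-r)/s'\rfloor\ge p/(2s)$ rows. Split the columns into consecutive batches of size $g$, the last possibly smaller. In each group, assign one row to every column, injectively on each batch. With $T=rs'$, this gives at least $(g/e)^T$ patterns. Each has $s'$ entries per column and at most $\lceil r/g\rceil\le2s'$ entries per row.

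Marcus, Spielman and Srivastava (2015) proved that a bipartite graph with degrees at most $d$, where $d\ge2$, has an edge signing whose adjacency matrix has spectral norm at most $2\sqrt{d-1}$. So each pattern carries a matrix $W$ with entries $\pm1/\sqrt{s'}$ and $\|W\|\le2\sqrt2$.

View the patterns as words of length $T$ over an alphabet of size $g$. A Hamming ball of radius $T/2$ contains at most $2^Tg^{T/2}$ words. Greedy selection gives a family with $\|W-W'\|_F^2\ge r$ and
\[
\log|\cW|\ge T\big(\tfrac12\log g-2\big)\gtrsim rs\log(ep/s).
\]
The columns of $A_W$ have $1+s'\le s$ nonzero entries, so Lemma~\ref{lem:fano} proves the bound for $\cF$.
\end{proof}

\subsection{The spike-and-slab prior}\label{sec:pslab}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
We verify the conditions of Lemma~\ref{lem:contract}, leaving the restricted measure $\Pi'$ unnormalized. Put $\eta=1/(np)$ and $\delta=\eta/p$. If $A$ and $A'$ differ by at most $\delta$ in every entry, then $\|A-A'\|\le\eta$. The corresponding covariance matrices then satisfy $(1+\eta)^{-2}\Gamma'\preceq\Gamma\preceq(1+\eta)^2\Gamma'$. Comparing the Gaussian densities gives
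\begin{equation}\label{eq:sandwich}
e^{-2}R\big((1+\eta)^{-2}\Gamma'\big)\le R(\Gamma)\le e^2R\big((1+\eta)^2\Gamma'\big).
\end{equation}

Partition $\R^{p\times p}$ into cells by requiring each entry to lie in $\{0\}$ or in a given set $[j\delta,(j+1)\delta)\setminus\{0\}$. The sum of the square roots of their prior masses is at most
\[
(1+C\sqrt{\alpha/\delta})^{p^2}=(1+Cp^{-2})^{p^2}\le e^C .
\]
In each cell that meets $\{B\ge t\}$, choose a point $\Gamma'$ with $B\ge t$. The function $x\mapsto\frac12\log\cosh(x/2)$ is $\frac14$-Lipschitz, so $B((1+\eta)^2\Gamma',\Sigma)\ge t-1/(2n)$. By (\ref{eq:sandwich}) and Lemma~\ref{lem:gauss},
\[
P_\Sigma^n\Big(\int_{B\ge t}R\,d\Pi'\Big)^{1/2}\le Ce^{-nt}.
\]

Write $\Sigma=I+A_0A_0^T$ with sparse loadings $A_0$, padded with zero columns. The entries of $A_0$ are at most $\sqrt K$ in absolute value. Consider the matrices that have the pattern of $A_0$ and are within $\delta/(4K)$ of it in every entry. Each has rank $r$, and its nonzero singular values are at least $\frac34K^{-1/2}$, so its spikes exceed $\tau$. Together they have prior mass at least
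\[
(1-\alpha)^{p^2}(c_K\alpha\delta)^{rs}\ge\exp\{-C_Krs\log(np)\},
\]
where $c_K$ and $C_K$ depend only on $K$. On this set (\ref{eq:sandwich}) gives $R\ge e^{-2}R(\Gamma_*)$ for $\Gamma_*=(1+\eta)^{-2}\Sigma$. This matrix satisfies $n\rho^2(\Gamma_*,\Sigma)\le4$ and $\omega(\Gamma_*,\Sigma)\le1$.

Lemma~\ref{lem:contract} now applies with $D_1=C'_Krs\log(np)$ and $a\ge1/(2e)$. Since $u\le n$, the conclusion follows from (\ref{eq:rhoB}) and Lemma~\ref{lem:subspace}, as in case (A) of Theorem~\ref{thm:main}.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} \textbf{37}.
\item Birg\'e, L. (2015). About the non-asymptotic behaviour of Bayes estimators. \emph{J. Statist. Plann. Inference} \textbf{166}.
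\item Cai, T. T., Li, H. and Ma, R. (2021). Optimal structured principal subspace estimation: Metric entropy and minimax rates. \emph{J. Mach. Learn. Res.} \textbf{22}. arXiv:2002.07624.
\item Cai, T. T., Ma, Z. and Wu, Y. (2013). Sparse PCA: Optimal rates and adaptive estimation. \emph{Ann. Statist.} \textbf{41} 3074--3110.
\item Dudley, R. M. (1978). Central limit theorems for empirical measures. \emph{Ann. Probab.} \textbf{6}.
\item Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. \emph{Ann. Statist.} \textbf{43} 785--818.
\item Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} \textbf{28}.
\item Han, Q. (2021). Oracle posterior contraction rates under hierarchical priors. \emph{Electron. J. Stat.} \textbf{15}. arXiv:1704.07513.
\item Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. \emph{J. Amer. Statist. Assoc.} \textbf{104}.
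\item Katona, G. and Szemer\'edi, E. (1967). On a problem of graph theory. \emph{Studia Sci. Math. Hungar.} \textbf{2}.
\item Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} \textbf{182}.
\item Ohn, I., Lin, L. and Kim, Y. (2023). A Bayesian sparse factor model with adaptive posterior concentration. arXiv:2305.18488.
\item Pati, D., Bhattacharya, A., Pillai, N. S. and Dunson, D. (2014). Posterior contraction in sparse Bayesian factor models for massive covariance matrices. \emph{Ann. Statist.} \textbf{42}.
\item Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A} \textbf{77}.
\item Vu, V. Q. and Lei, J. (2013). Minimax sparse principal subspace estimation in high dimensions. \emph{Ann. Statist.} \textbf{41} 2905--2947.
\item Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} \textbf{133}.
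\item Xie, F., Xu, Y., Priebe, C. E. and Cape, J. (2018). Bayesian estimation of sparse spiked covariance matrices in high dimensions. arXiv:1808.07433.
\item Zhang, Y. and Kileel, J. (2023). Covering number of real algebraic varieties and beyond: Improved bounds and applications. arXiv:2311.05116.
\item Zheng, Y. (2026). Posterior-width UCB: Nearly tight Bayesian cumulative regret bound via sharp exploration coefficients. arXiv:2612.11358.
\end{list}

\end{document}
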